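\documentclass[final,3p,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\begin{frontmatter}

\title{Chaos without a threshold in the modulus $p$-kicked top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modulus $p$-kicked top is a spin whose kicks have a tunable non-linearity $|J_z|^p$. Simulations suggest that its classical limit is chaotic at every kick strength when $p>1$, with the ordinary kicked top, $p=2$, as an exception. We prove that at precession angle $\pi/2$ the model has a uniformly hyperbolic horseshoe for every $p>1$ and every kick strength $\kappa>0$, including $p=2$. The critical exponent for chaos is therefore exactly $p=1$. For $1<p<2$ the result holds at every precession angle that is not a multiple of $\pi$. We also establish a second transition at $p=2$: as $\kappa\to0$, the topological entropy stays bounded away from zero if $1<p<2$ and tends to zero if $p\ge2$. For $1<p<2$ the proof rests on showing that a homoclinic loop of the non-Lipschitz saddle at the pole produces chaos even if the loop does not split.
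\end{abstract}

\begin{keyword}
Classical chaos \sep kicked top \sep topological entropy \sep homoclinic orbits
\end{keyword}
\end{frontmatter}

\section{Introduction}

Poincar\'e traced the irregular motion of Hamiltonian systems to the crossing of stable and unstable manifolds. Such a crossing produces a horseshoe, an invariant set on which nearby orbits separate exponentially. Close to an integrable limit the horseshoe may lie in a layer too thin to appear in a simulation. A threshold for chaos that is found numerically may thus be a property of the system or only a limit of resolution.

This question arises for the kicked top of Haake, Ku\'s and Scharf \cite{HKS} and for its extension to kicks $J_z^p$ with integer $p$ \cite{MPD}. To find out how much non-linearity chaos requires, Anand, Mann and Ghose \cite{AMG} allowed real exponents $p\ge1$ in the Hamiltonian
\begin{equation}\label{eq:H}
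H=\hbar\frac{\alpha J_y}{\tau}+\hbar\frac{\kappa|J_z|^p}{p\,j^{p-1}}\sum_{n\in\mathbb Z}\delta(t-n\tau).
\end{equation}
Working at $\alpha=\pi/2$, they computed the Lyapunov exponent of the classical limit over $10^4$ kicks and averaged it over 289 initial points. The result was positive down to small $\kappa$ for the exponents they sampled, with two exceptions. For $p=1$ it vanished at all $\kappa$, and for $p=2$ chaos became visible only near $\kappa\approx2.2$. To our knowledge, chaos at every kick strength has not been proved for any $p$, even for the ordinary top. Positivity of the area-averaged exponent was recently proved for the standard map \cite{OAI,Sli}, but those results concern a different, analytic map and require very strong kicks.

We prove that at $\alpha=\pi/2$ the top has a horseshoe for every $p>1$ and every $\kappa>0$. In particular, the ordinary top has no threshold. We also show in what sense $p=2$ is special: it is the smallest exponent above 1 for which the topological entropy vanishes in the limit of weak kicks.

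The proofs use reversibility to locate homoclinic or heteroclinic points, a standard device \cite{Dev}. The difficulty is that the stable and unstable manifolds might coincide instead of crossing. For even integer $p$ we exclude this by Ushiki's argument for entire maps \cite{Ush}, and for the other $p\ge2$ by the singularity of the kick. Neither argument is available for the loop that we find when $1<p<2$. There we show that coinciding manifolds also force chaos, which is the main new step. It uses a separatrix map in the spirit of \cite{Chi}, a form of Mather's invariant of an interval map (see \cite{Yoc}), and a strong-twist construction related to the anti-integrable limit \cite{AA}.

Section \ref{sec:model} puts the map in a reversible form, and Section \ref{sec:LE} collects our criteria for chaos. The theorems are stated and proved in Section \ref{sec:onset}, apart from the case of coinciding manifolds, which occupies Section \ref{sec:loop}. Section \ref{sec:disc} discusses what remains open. The local estimates at the pole are derived in the Appendix.

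\section{Modulus $p$-kicked top model}\label{sec:model}

Throughout, $q=p-1$ and $g(x)=\sgn(x)|x|^q$. The classical limit of \eqref{eq:H} is the map $F$ of the unit sphere given by \cite{AMG}
\begin{equation}\label{eq:map}
X'=\mu\cos c-Y\sin c,\qquad Y'=Y\cos c+\mu\sin c,\qquad Z'=v,
\end{equation}
where
\[
v=Z\cos\alpha-X\sin\alpha,\qquad \mu=X\cos\alpha+Z\sin\alpha,\qquad c=\kappa g(v).
\]
For $p>1$ this is an area-preserving homeomorphism, analytic off the circle $v=0$. For $p\ge2$ it is a diffeomorphism with H\"older continuous derivative. A half-turn about the $z$ axis changes the sign of $\alpha$, so for $\alpha\notin\pi\mathbb Z$ we may assume $0<\alpha<\pi$.

We use the coordinates $(u,v,Y)$ with $u=Z$. Then $\mu=(u-v\cos\alpha)/\sin\alpha$, and the sphere is
\[
Y^2=1-Q(u,v),\qquad Q(u,v)=\frac{u^2+v^2-2uv\cos\alpha}{\sin^2\alpha}.
\]
The map becomes $F(u,v,Y)=(v,v',Y')$, where $\mu'=(v'-v\cos\alpha)/\sin\alpha$ and $Y'$ are given by
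\begin{equation}\label{eq:refl}
\mu'=-\mu\cos c+Y\sin c,\qquad Y'=\mu\sin c+Y\cos c .
\end{equation}
We write an orbit as $(x_{n-1},x_n,Y_n)$. Since \eqref{eq:refl} is a reflection of the $(\mu,Y)$ plane, $F$ is the product $ST$ of the involutions $T(u,v,Y)=(v',v,Y')$ and $S(u,v,Y)=(v,u,Y)$. Hence $SFS=F^{-1}$. For $0<c<\pi$, Eq.~\eqref{eq:refl} also gives
\begin{equation}\label{eq:cayley}
\mu'-\mu=(Y-Y')\cot\frac c2,\qquad Y+Y'=(\mu+\mu')\cot\frac c2 .
\end{equation}

\section{Lyapunov exponent and topological entropy}\label{sec:LE}

By a \emph{horseshoe} we mean a compact, locally maximal, uniformly hyperbolic invariant set of positive topological entropy, near which the map is $C^1$. Every orbit in it has a positive Lyapunov exponent, and it persists with the same entropy under $C^1$-small perturbations \cite{KH}.

For $p=1$ the map is a rigid rotation on each side of the circle $v=0$ \cite{SHM}. Its Lyapunov exponents vanish wherever they are defined, and it has no horseshoe. For $p>1$ the kick acts in orthonormal frames as a shear of size $\kappa q|v|^{q-1}(1-v^2)$, so
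\begin{equation}\label{eq:norm}
\ln\|DF\|=\arsinh\Big(\tfrac12\kappa q|v|^{q-1}(1-v^2)\Big).
\end{equation}
The coordinate $v$ is uniformly distributed on $[-1,1]$ with respect to area. The area-averaged exponent therefore satisfies
\begin{equation}\label{eq:mean}
\bar\lambda\le\int_0^1\arsinh\Big(\tfrac12\kappa q\,v^{q-1}(1-v^2)\Big)\,dv\le\frac{\kappa}{p+1}.
\end{equation}
Thus $\bar\lambda\to0$ as $p\to\infty$ and, by dominated convergence, as $p\to1$.

We rely on two published results.
\begin{itemize}
\item[(BW)] Let a $C^1$ surface diffeomorphism have hyperbolic fixed points $P,P'$ such that $W^u(P)$ crosses $W^s(P')$ topologically and $W^u(P')$ crosses $W^s(P)$ topologically. Then it has positive topological entropy \cite{BW}.
\item[(K)] Let a $C^{1+\gamma}$ diffeomorphism of a closed surface, $\gamma>0$, have positive entropy on a compact invariant set. Then every neighbourhood of that set contains a horseshoe. This is Katok's theorem \cite{Kat}, in the form of \cite[Theorem 1]{Gel}, combined with the variational principle and Ruelle's inequality.
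\end{itemize}
We also need two elementary lemmas. The first is a version of the criteria in \cite{KY,PZ}.

\begin{lemma}\label{lem:paths}
Fix a non-empty family of paths, called \emph{crossings}, and disjoint compact sets $K_0,K_1$. On $K_0\cup K_1$ let $\Pi(z)=F^{n(z)}(z)$, with $n\ge1$ locally constant. Suppose that, for $i=0,1$, every crossing has a subpath in $K_i$ which $\Pi$ maps onto a crossing. Then the union of the orbit segments from $z$ to $\Pi(z)$ contains a compact invariant set on which $F$ has positive entropy.
\end{lemma}

\begin{proof}
By induction every finite word in $0,1$ is the $\Pi$-itinerary of some point, and by compactness so is every infinite word. There are finitely many disjoint compact sets on which both $i$ and $n$ are constant. If two $F$-orbits stay closer than the least distance between these sets for a time $l\max n$, their itineraries agree for $l$ symbols. So the entropy is at least $\ln2/\max n$ on the set of points whose forward orbits remain in the stated union. The intersection of the forward images of this set is invariant and has the same entropy.
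\end{proof}

\begin{lemma}\label{lem:mirror}
Let $(\theta(t),v(t))$ be an analytic immersed arc on which $v$ changes sign at $t=0$, and let $\kappa_0\ge0$. Near that point, the curve $(\theta-\frac12\kappa_0g(v),v)$ and its image under $v\mapsto-v$ either coincide or cross topologically at an isolated point. If $\kappa_0>0$ and $p\ge2$, they can coincide only when $p$ is an even integer.
\end{lemma}

\begin{proof}
Reparametrize analytically so that $v=t^l$ with $l$ odd. Both curves are graphs over $v$, and their difference is the odd function
\[
\theta(t)-\theta(-t)-\kappa_0\sgn(t)|t|^{lq}.
\]
For small $t>0$ it either vanishes identically or has a fixed sign, which proves the first claim. If it vanishes and $\kappa_0>0$, then $lq$ is an odd integer. For $l=1$ this says that $p$ is even. For $l\ge3$ the immersion property gives $\theta'(0)\ne0$ and hence $lq=1$, which is impossible when $q\ge1$.
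\end{proof}

\section{Onset of chaos}\label{sec:onset}

\begin{theorem}\label{thm:main}
Let $\kappa>0$. The map \eqref{eq:map} has a horseshoe if $1<p<2$ and $\alpha\notin\pi\mathbb Z$, and also if $p\ge2$ and $\alpha=\pi/2$. Consequently, at $\alpha=\pi/2$ it has a horseshoe if and only if $p>1$.
\end{theorem}

\begin{theorem}\label{thm:weak}
Fix $\alpha\notin\pi\mathbb Z$. If $1<p<2$, then $\inf_{0<\kappa\le\kappa_1}\htop(F)>0$ for every $\kappa_1>0$. If $p\ge2$, then $\htop(F)\le\kappa$.
\end{theorem}

\subsection*{Case 1: $1<p<2$}

Put $m=1/q>1$. In this case, and in Section \ref{sec:loop} and the Appendix, we measure $u$ and $v$ in units of
\[
\sigma=(\kappa\sin\alpha)^{1/(2-p)} .
\]
Then $\mu=\sigma(u-v\cos\alpha)/\sin\alpha$, $c=\sigma g(v)/\sin\alpha$ and $Y^2=1-\sigma^2Q$. Where $Y,Y'>0$ and $|c|<\pi$, Eq.~\eqref{eq:refl} reads
\begin{equation}\label{eq:rec}
\Theta(v,u)+\Theta(v,v')=g(v),\qquad
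\Theta(v,u)=\frac{\sin\alpha}{\sigma}\arcsin\frac{\sigma(u-v\cos\alpha)}{\sin\alpha\sqrt{1-\sigma^2v^2}} .
\end{equation}
Here $\Theta(v,u)=u-v\cos\alpha+O(|u|^3+|v|^3)$ and $\partial_u\Theta=1/Y$. The invariant area form is $du\wedge dv/Y$. We also allow the limit $\sigma=0$, in which $Y=1$ and $F$ is the plane map
\begin{equation}\label{eq:limit}
(u,v)\mapsto\big(v,\ g(v)+2v\cos\alpha-u\big).
\end{equation}
This map does not contain $\kappa$, which is the reason for Theorem \ref{thm:weak}.

\begin{proposition}\label{prop:small}
For every $\sigma\ge0$, the map $F$ has a compact invariant set of positive entropy in the region $u,v>0$.
\end{proposition}

The set will be found near an orbit homoclinic to the pole $O=(0,0,1)$. Because $g'(0)=\infty$, orbits approach and leave $O$ at a doubly exponential rate. The next two lemmas describe this and are proved in the Appendix.

\begin{lemma}\label{lem:W}
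On a half-plane $\operatorname{Re}B>B_1$ there is a holomorphic function
$W(B)=e^{-B}(1+O(e^{-\gamma\operatorname{Re}B}))$, with $\gamma>0$ and $W$ real on the real axis, such that the curve $\Gamma^u(B)=(W(mB),W(B))$ near $O$ satisfies $F\Gamma^u(B)=\Gamma^u(B/m)$.
\end{lemma}

This relation extends $\Gamma^u$ to an injective curve defined for all $B>0$. Its mirror image $\Gamma^s=S\Gamma^u$ satisfies $F\Gamma^s(A)=\Gamma^s(mA)$. A point near $O$ with $v>0$ has \emph{unstable coordinates}
\begin{equation}\label{eq:coords}
B=W^{-1}(v),\qquad E=|W'(B)|\,\big[\Theta(v,u)-\Theta(v,W(mB))\big].
\end{equation}
In them $\Gamma^u$ is the line $E=0$, and the area form is $dB\wedge dE$. The \emph{stable coordinates} $(A,E)$ of $z$ are the unstable coordinates of $Sz$. In them the area form is $-dA\wedge dE$.

For a large integer $\ell$ put $M=m^\ell$, and let $z(a,b)$ be the point $(u,v)=(W(Ma),W(Mb))$ near $O$. Call $(a,b)$ \emph{admissible} if $q<a/b<m$ and $a,b>B_2$, where $B_2$ is a large constant. The sign $\simeq$ denotes equality up to $O(e^{-\gamma M})$ for some $\gamma>0$.

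\begin{lemma}\label{lem:pass}
The following hold uniformly on compact sets of admissible pairs, as $\ell\to\infty$.
\begin{itemize}
\item[(i)] The point $F^\ell z(a,b)$ has unstable coordinates with $B\simeq b$ and $\ln E\simeq\ln M-M(a+b)$.
\item[(ii)] The point with stable coordinates $A=a$, $E=Me^{-M(a+b)}$ is mapped by $F^\ell$ to $z(\tilde a,\tilde b)$, with $\tilde a\simeq a$ and $\tilde b\simeq b$.
\end{itemize}
All intermediate points have $u,v>0$.
\end{lemma}

We now follow $\Gamma^u$ away from the pole.

\begin{lemma}\label{lem:escape}
There is $B_0>0$ such that $0<u\le v$ on $\Gamma^u(B)$ for $B\ge B_0$, and $v-u$ changes sign at $B_0$. The curve $\Gamma^u$ is an analytic immersion on a neighbourhood of $[B_0/m,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $v\ge u$ on all of $\Gamma^u$. Then each of its orbits has $x_n$ positive and non-decreasing. A point with $u=v$ is fixed by $S$, so its orbit would return to $O$. Hence $x_n$ is strictly increasing.

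We first show that the orbit converges to a fixed point $(s,s,Y_*)$ with $s>0$ and $Y_*>0$. If $\sigma=0$, then
\[
x_{n+1}-2x_n+x_{n-1}=x_n^q-2(1-\cos\alpha)x_n .
\]
The right side would tend to $-\infty$ along an unbounded increasing sequence, so $x_n$ is bounded and converges.

Now let $\sigma>0$. At $c=\pi$, Eq.~\eqref{eq:refl} gives $v'=u$, which is excluded. By connectedness $0<c<\pi$ on $\Gamma^u$. Then $Y_n$ decreases by \eqref{eq:cayley}, so the orbit converges to a fixed point, at which $Y_*=\mu_*\cot(c_*/2)\ge0$ with $\mu_*>0$. If $Y_*=0$, then $c_*=\pi$, and the second identity in \eqref{eq:cayley} gives $Y_n=O(s-x_n)$. But both partial derivatives of $Q$ are positive at $(s,s)$, so
\[
Y_n^2=\sigma^2\big[Q(s,s)-Q(x_{n-1},x_n)\big]\ge\mathrm{const}\cdot(s-x_n).
\]
These two estimates are incompatible, so $Y_*>0$.

The function $\Theta_0(x)=\Theta(x,x)$ is convex for $x\ge0$ and vanishes at $0$, and $2\Theta_0(s)=s^q$ by \eqref{eq:rec}. Hence $2\Theta_0'(s)\ge s^{q-1}>qs^{q-1}$. Linearizing \eqref{eq:rec}, the trace at the fixed point is
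\[
\mathrm{tr}=2-Y_*\big[2\Theta_0'(s)-qs^{q-1}\big]<2 .
\]
By the mean value theorem, the positive ratios $\chi_n=(x_{n+1}-x_n)/(x_n-x_{n-1})$ satisfy
\[
\chi_n=\mathrm{tr}+o(1)-\frac{1+o(1)}{\chi_{n-1}} .
\]
Positivity makes $1/\chi_{n-1}$ bounded, and $\chi+1/\chi\ge2$ then gives $\chi_n\le\chi_{n-1}-(2-\mathrm{tr})+o(1)$. So $\chi_n$ becomes negative, a contradiction.

Let $B_0$ be the supremum of the parameters at which $v<u$. For $B\ge B_0$ the coordinates increase along the past orbit, so $0<u\le v$. Since $F$ is analytic where $v>0$, the curve is analytic as claimed, and $v-u$ changes sign at $B_0$.
\end{proof}

The point $\Gamma^u(B_0)=\Gamma^s(B_0)$ is homoclinic. Apply Lemma \ref{lem:mirror} with $\kappa_0=0$, in analytic coordinates in which $S$ is a reflection. It shows that $\Gamma^u$ and $\Gamma^s$ either cross at this point or coincide near it.

\begin{proof}[Proof of Proposition \ref{prop:small} when the curves cross]
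Fix $N$ with $b_0=m^NB_0>B_2$. The map $F^{2N}$ is analytic near $\Gamma^u(b_0)$ and sends $\Gamma^u(b)$ to a point with stable coordinates $(A(b),\Delta(b))$. Here $A(b_0)=b_0$, and $\Delta$ changes sign at $b_0$. Choose compact intervals $J\subset\operatorname{int}J'$ around $b_0$ such that $J'\times J'$ is admissible, $J'\cap mJ'=\emptyset$, $A(J)\subset\operatorname{int}J'$, and $\Delta$ has opposite signs at the ends of $J$.

Let $\mathcal B_0$ and $\mathcal B_1$ be the disjoint boxes $\{z(a,b):a\in J',\,b\in J\}$ formed with $M=m^\ell$ and $M=m^{\ell+1}$. A crossing is a path in either box along which $b$ runs from one end of $J$ to the other.

By Lemma \ref{lem:pass}(i), $F^{\ell+i+2N}$ maps a crossing of $\mathcal B_i$ to a path uniformly close to $(A(b),\Delta(b))$. On this path $A$ stays in a fixed compact subset of $\operatorname{int}J'$, and $E$ takes all values in an interval $[0,\Delta_0]$ independent of $\ell$. Take $M=m^{\ell+i'}$ with $i'=0$ or $1$, and define $\hat b$ by $E=Me^{-M(A+\hat b)}$. For large $\ell$ there is a subpath on which $\hat b$ runs across $J'$. By Lemma \ref{lem:pass}(ii), its image under $F^{\ell+i'}$ contains a crossing of $\mathcal B_{i'}$.

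Let $K_{i'}$ consist of the points of either box for which $\hat b\in J'$ and the final image lies in $\mathcal B_{i'}$. Since $J'\cap mJ'=\emptyset$, the values of $E$ for $i'=0$ and $i'=1$ are different when $\ell$ is large. So $K_0$ and $K_1$ are disjoint, and Lemma \ref{lem:paths} applies. All the orbit segments lie in $u,v>0$.
\end{proof}

The case of coinciding curves is treated in Section \ref{sec:loop}. Granting it, we finish Case 1.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak} for $1<p<2$]
For $\sigma>0$, smooth $g$ near $0$ without changing $F$ near the set in Proposition \ref{prop:small}. Then (K) gives a horseshoe for $F$ in the region $u,v>0$. For $\sigma=0$, replace $g(v)+2v\cos\alpha$ in \eqref{eq:limit} by a smooth function of large period that agrees with it near the set, and apply (K) on a torus.

Near each of these horseshoes, $F$ depends continuously on $\sigma\ge0$ in the $C^1$ topology. So every $\sigma\ge0$ has a neighbourhood on which the entropy has a positive lower bound. Compactness of $[0,\sigma_1]$ gives Theorem \ref{thm:weak}.
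\end{proof}

\subsection*{Case 2: $p\ge2$}

For $q\ge1$ and $0\le x\le1$ we have $qx^{q-1}(1-x^2)\le2qx^{q-1}(1-x)\le2$. So \eqref{eq:norm} gives $\ln\|DF\|\le\kappa$. Ruelle's inequality and the variational principle \cite{KH} yield $\htop(F)\le\kappa$, which completes Theorem \ref{thm:weak}.

Now let $\alpha=\pi/2$, and use the unscaled coordinates. We exploit the discrete symmetries described for even $p$ in \cite{HKS,MPD}. The half-turns $D_1(u,v,Y)=(-u,v,-Y)$ and $D_2(u,v,Y)=(u,-v,-Y)$ satisfy $FD_1=D_2F$ and $FD_2=D_1F$. Hence $(D_2F)^4=F^4$. After reversing the sign of $Y$, the map $D_2F$ becomes
\begin{equation}\label{eq:G}
G(u,v,Y)=(v,\ u\cos c+Y\sin c,\ u\sin c-Y\cos c).
\end{equation}
By (K), it suffices to show that $\htop(G)>0$.

Write $(u,Y)=\sqrt{1-v^2}\,(\cos\theta,\sin\theta)$. Then $G=S\tilde T$, where $\tilde T$ is the reflection $\theta\mapsto c-\theta$ at fixed $v$. The map $D_2$ commutes with $\tilde T$ and with $G^2$. So $R=D_2\tilde T$ is an involution with $RG^2R=G^{-2}$. In terms of $\varphi=\theta-\frac12\kappa g(v)$ it is
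\begin{equation}\label{eq:R}
R:(\varphi,v)\mapsto(\varphi,-v).
\end{equation}

\paragraph{A saddle} Put $x_\pi=(\pi/\kappa)^{1/q}$. There is a unique $s\in(0,x_\pi)$ with $s^2[2+\tan^2(c_*/2)]=1$, where $c_*=\kappa s^q$. The point $P=(s,s,s\tan(c_*/2))$ is fixed by $G$. Near it, \eqref{eq:G} reads
\[
\arccos\frac{u}{\sqrt{1-v^2}}+\arccos\frac{v'}{\sqrt{1-v^2}}=\kappa v^q ,
\]
and linearizing gives the trace
\[
-2-(qc_*-\sin c_*)\tan(c_*/2)<-2 .
\]
So $P$ is a saddle, with multipliers $-\Lambda$ and $-1/\Lambda$, $\Lambda>1$. Parametrize $W^u(P)$ by $\Gamma(t)$, analytic near $0$, so that $G\Gamma(t)=\Gamma(-\Lambda t)$. Let $x(t)$ be the $v$-coordinate of $\Gamma(t)$, normalized by $x'(0)>0$.

\begin{lemma}\label{lem:cross}
There is a parameter $t_0$ near which $\Gamma$ is an analytic immersion and at which $x(t)$ changes sign.
\end{lemma}

\begin{proof}
For $t>0$ consider the orbit $x_n=x((-\Lambda)^nt)$, and put $c_n=\kappa g(x_n)$. While its terms lie in $(0,x_\pi)$, define
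\[
\nu_n=(-1)^{n+1}\big[Y_n-x_{n-1}\tan(c_n/2)\big]=(-1)^{n+1}\big[x_{n+1}\tan(c_n/2)-Y_{n+1}\big].
\]
The second equality follows from \eqref{eq:G}, as do
\begin{align}
x_{n+1}-x_{n-1}&=(-1)^{n+1}\nu_n\sin c_n,\label{eq:nu1}\\
\nu_{n+1}-\nu_n&=(-1)^nx_nx_{n+1}\big[L(x_n)-L(x_{n+1})\big],\label{eq:nu2}
\end{align}
where $L(x)=\tan(\kappa x^q/2)/x$. Since $q\ge1$, the function $L$ is strictly increasing on $(0,x_\pi)$.

For very negative $n$, the even terms increase from $s$, the odd terms decrease from $s$, and $\nu_n>0$. By \eqref{eq:nu1} and \eqref{eq:nu2} this pattern continues, with $\nu_n$ increasing, as long as the terms lie in $(0,x_\pi)$. The monotonicity of the even and odd terms also holds for the first term outside that interval.

The orbit must leave $(0,x_\pi)$. If it did not, the even terms would converge, and \eqref{eq:nu1} would force the odd terms to tend to $0$. The second formula for $\nu_n$ would then give $Y_n\le-\nu_0/2$ for large even $n$. Since $c_*<c_n<\pi$ for these $n$, the term $x_{n+1}=x_{n-1}\cos c_n+Y_n\sin c_n$ would eventually be negative.

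Let $t_1$ be the least value of $|t|$ for which $x(t)\notin(0,x_\pi)$. By the above, $x>s$ on $(0,\Lambda t_1)$ and $x<s$ on $(-\Lambda t_1,0)$. So either $x(t_1)=x_\pi$ or $x(-t_1)=0$. Equation \eqref{eq:G} shows that $x_n=x_\pi$ implies $x_{n+1}=-x_{n-1}$, and that $x_n=0$ implies $x_{n+2}=-x_{n-2}$. In either case $x$ takes a negative value in $(-\Lambda^2t_1,0)$. For $t$ in this interval, every earlier term of the orbit is positive. Hence $\Gamma$ is an analytic immersion there, and $x$ changes sign.
\end{proof}

\paragraph{The manifolds cross} We have $RP=D_2P\ne P$, so $R\Gamma$ parametrizes the stable manifold of the saddle $D_2P$ of $G^2$. By \eqref{eq:R} and Lemma \ref{lem:mirror} with $\kappa_0=\kappa$, the curves $\Gamma$ and $R\Gamma$ cross at $\Gamma(t_0)$, unless $p$ is even and they coincide near that point.

We rule out coincidence by Ushiki's argument \cite{Ush}. For even $p$, the maps $G^{\pm1}$ and $R$ are entire on $\mathbb C^3$. So $\Gamma$ and $R\Gamma$ extend to injective holomorphic immersions of $\mathbb C$. If they shared a germ, its analytic continuation would be a connected Riemann surface $\mathcal R$, mapped non-constantly into $\mathbb C^3$, in which both embed $\mathbb C$. The embedding $\Gamma$ is not onto, because $D_2P$ does not tend to $P$ under $G^{-2}$.

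The universal cover of $\mathcal R$ is not the disc, by Liouville's theorem. It is not the plane, because the lift of $\Gamma$ would be an injective entire function and hence onto. So $\mathcal R$ is the Riemann sphere, which has no non-constant holomorphic functions. This is a contradiction.

Thus $W^u(P)$ crosses $W^s(D_2P)$. Applying $D_2$, we find that $W^u(D_2P)$ crosses $W^s(P)$. Now (BW) gives $\htop(G^2)>0$, which proves Theorem \ref{thm:main} for $p\ge2$.\qed

\section{Chaos near an unsplit loop}\label{sec:loop}

We return to $1<p<2$ and prove Proposition \ref{prop:small} when $\Gamma^u$ and $\Gamma^s$ coincide near $\Gamma^u(B_0)$. The return map along the resulting loop is close to a circle map with a corner. Near the fixed points of that circle map the motion is very slow, and this gives a strong twist. The corner gives a kick of fixed size. Together they produce a horseshoe.

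\subsection*{The return map}

Near $B_0$ we have $\Gamma^u(B)=\Gamma^s(\Psi_0(B))$, with $\Psi_0$ analytic and $\Psi_0(B_0)=B_0$. Also $\Psi_0'<0$, since $S$ reverses the sign of $v-u$. By Lemma \ref{lem:escape} the identity continues analytically as $B$ decreases through $B_0/m$. The function $\Psi_0$ stays finite on the way because $\Gamma^u(B)\ne O$. The dynamics gives $\Psi_0(B/m)=m\Psi_0(B)$, and this extends $\Psi_0$ to a decreasing analytic diffeomorphism of $(0,\infty)$. The whole loop lies in $u,v>0$.

For an integer $N$ put
\[
\Psi=m^N\Psi_0,\qquad y_*=\min_{b>0}\,[\,b+\Psi(b)\,],\qquad
\mathcal C=\Big[\frac{y_*}{1+m},\frac{my_*}{1+m}\Big].
\]
As $y_*\to\infty$ with $N$, we can fix $N$ so that a pair with $a+b=y_*$ is admissible exactly when $b$ is interior to $\mathcal C$.

The map $F^{N-i}$ sends $\Gamma^u(b)$ to $\Gamma^s(m^{-i}\Psi(b))$ and is analytic nearby. Since it preserves area, it takes unstable coordinates $(b,E)$ to the stable coordinates
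\[
\Big(m^{-i}\Psi(b)+O(E),\ \ \frac{E\,(1+O(E))}{m^{-i}|\Psi'(b)|}\Big).
\]
Put $\eps=1/M$ and $y=a+b$. By Lemma \ref{lem:pass}, $F^{2\ell+N-i}$ sends $z(a_n,b_n)$ to $z(a_{n+1},b_{n+1})$, where
\begin{equation}\label{eq:return}
a_{n+1}\simeq m^{-i}\Psi(b_n),\qquad y_{n+1}\simeq y_n+\eps\ln\big(m^{-i}|\Psi'(b_n)|\big).
\end{equation}
This holds whenever the initial pair and the pair predicted by \eqref{eq:return} lie in a fixed compact admissible set. We call this one \emph{return}.

\subsection*{A circle map with a corner}

At $\eps=0$ and $y=y_*$, Eq.~\eqref{eq:return} reduces to
\[
f(b)=y_*-m^{-i}\Psi(b),\qquad\text{with $i$ chosen so that } m^{-i}\Psi(b)\in\mathcal C .
\]
Join the ends of $\mathcal C$ at a point, the \emph{seam}, so that $\mathcal C=(0,\infty)/m^{\mathbb Z}$. Then $f$ is a circle homeomorphism with lift
\[
\hat f=\max_{i\in\mathbb Z}f_i,\qquad f_i(b)=m^{-i}\big(y_*-m^{-i}\Psi(b)\big).
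\]
Indeed, comparing $f_i$ with $f_{i\pm1}$ shows that the maximum is attained at the index chosen above. Where the maximizing index changes, the slope of $\hat f$ jumps by a factor $m^2$.

Let $V(b)=b+\Psi(b)-y_*\ge0$. Then $b-f_i(b)=m^{-i}V(m^ib)$, so $\hat f(b)\le b$, and the fixed points of $f$ are given by the zeros of $V$. At such a zero the index $i=0$ is maximizing. No other index is, since two branches with different slopes cannot both be tangent to the diagonal. So all zeros of $V$ are interior to $\mathcal C$, and by analyticity there are finitely many. Near and between them $i=0$ and $f(b)=b-V(b)$, and elsewhere $|i|\le1$.

The zeros divide the circle into \emph{gaps}, one of which contains the seam. For $b$ in a gap and off the orbit of the seam, define
\begin{equation}\label{eq:k}
\rho_\pm(b)=\lim_{n\to\pm\infty}\frac{(f^n)'(b)}{V(f^nb)},\qquad k(b)=\ln\frac{\rho_-(b)}{\rho_+(b)} .
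\end{equation}
Near a zero, $V(f(b))=V(b)f'(b)[1+O(V(b))]$, and $V(b)$ is the step length. So the limits exist and are positive. The relative error is $O(r)$ once $f^nb$ is within $r$ of its limit.

The function $k$ is $f$-invariant and continuous off the orbit of the seam. Across that orbit it jumps by $2\ln m$, because of the corner of $\hat f$. Call a gap \emph{active} if $k\not\equiv0$ on it. The gap containing the seam is active.

Over an interval from $f(b)$ to $b$, each of $\rho_\pm$ has the integral
\[
\lim_{n\to\pm\infty}\int_{f^{n+1}b}^{f^nb}\frac{dx}{V(x)}=1 .
\]
Therefore \emph{$k$ takes both signs in every active gap}.

\subsection*{Slow and fast passages}

Put $\delta=\eps^{3/4}$ and
\begin{equation}\label{eq:I}
d=y_*-y,\qquad w=V(b)+d-\eps,\qquad I=\frac{d-\delta}{\eps}+\ln w .
\end{equation}
At fixed $b$, the quantity $I$ increases with $d$, so $(b,I)$ are coordinates. We only consider bounded $I$, for which $d=\delta+O(\eps\ln\eps^{-1})$ and $w\asymp V+\delta\gg\eps$. Let $U_r$ be the $r$-neighbourhood of the zeros of $V$. We fix $r$ small and then let $\eps\to0$. Constants in $O(r)$ do not depend on $r$.

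\paragraph{Inside $U_r$} Here $i=0$ and $|\Psi'|=1-V'$. With $V'=V'(b_n)$, Eq.~\eqref{eq:return} becomes
\begin{equation}\label{eq:slow}
d_{n+1}\simeq d_n-\eps\ln(1-V'),\qquad b_n-b_{n+1}\simeq w_n+\eps-\eps\ln(1-V').
\end{equation}
Taylor expansion of $V$ gives
\[
w_{n+1}=w_n(1-V')+O(w_n^2+\eps V'^2).
\]
Since $V\ge0$, we have $V'^2=O(V)$, so the error is $O(w_n^2)$. It follows that $I_{n+1}-I_n=O(w_n)$. The step length is comparable to $w_n$, so \emph{$I$ changes by $O(r)$ across each component of $U_r$}.

To count the returns, let $\omega(b,I)=w+\eps$. By \eqref{eq:I}, $w$ solves
\[
w+\eps\ln w=V(b)+\delta+\eps(I-1),
\]
so $\eps/2\le\partial_I\omega\le\eps$. As $V'=O(r)$, Eq.~\eqref{eq:slow} says that the step length is $\omega(b_n,I_n+O(r))$. Define, by integration over the component,
\[
\mathcal T(I)=\int\frac{db}{\omega(b,I)} .
\]
Over one step $\omega$ varies by a bounded factor. The total variation of $\ln\omega$ is $O(\ln\eps^{-1})$, because $V$ is monotone on each side of its zero. Comparing the sum over steps with the integral, an orbit that enters with the value $I$ spends
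\begin{equation}\label{eq:time}
\mathcal T\big(I+O(r)\big)+O(\ln\eps^{-1})
\end{equation}
returns in the component. Near a zero $b_*$ we have $V=O((b-b_*)^2)$. So for fixed $\eta>0$,
\begin{equation}\label{eq:twist}
\mathcal T(-\eta/2)-\mathcal T(\eta/2)\ge\mathrm{const}\cdot\eps\int\frac{db}{(V+\delta)^2}
\ge\mathrm{const}\cdot\eps\,\delta^{-3/2}=\mathrm{const}\cdot\eps^{-1/8}.
\end{equation}
This is much larger than the error in \eqref{eq:time}.

\paragraph{Across a gap} Consider a segment of an $f$-orbit that starts in $U_r$ at one end of a gap and finishes in $U_r$ at the other. Assume that it has bounded length and keeps a fixed distance from the seam. The true returns follow it up to $o(1)$. Each return changes $d/\eps$ by $-\ln f'+o(1)$, and $w=V+o(1)$ with $V$ bounded below. By \eqref{eq:k} and \eqref{eq:I}, the total change of $I$ is
\begin{equation}\label{eq:kick}
k(b)+O(r)+o(1).
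\end{equation}

\subsection*{The horseshoe}

For a small $\eta>0$, choose in each active gap a compact interval $J$ with $k>3\eta$ at one end and $k<-3\eta$ at the other. We can arrange that a slightly larger interval $J^+$ has pairwise disjoint iterates that avoid the seam. Fix $r$ so small that the $O(r)$ errors above, added around the whole circle, are less than $\eta/4$.

Let $J^{\rm in}\subset U_r$ be a backward iterate of $J$, and let $J^{\rm out}\subset U_r$ be a forward iterate of $J^+$. Each active gap gives a box
\[
\{\,b\in J^{\rm out},\ |I|\le\eta\,\}.
\]
A crossing is a path in one of these boxes from $I=-\eta$ to $I=\eta$.

Follow a crossing towards the interval $J^{\rm in}$ of the next active gap, which may be the same gap. On the way it meets only components of $U_r$ and inactive gaps. So $i=0$, $b$ decreases, and $I$ changes by less than $\eta/2$. Let $\mathcal T$ now be the sum of the integrals over the components that are met. By \eqref{eq:time}, the end with $I=-\eta$ needs at least $\mathcal T(-\eta/2)-O(\ln\eps^{-1})$ returns to reach $J^{\rm in}$. The end with $I=\eta$ has passed $J^{\rm in}$ after at most $\mathcal T(\eta/2)+O(\ln\eps^{-1})$ returns. By \eqref{eq:twist} we can fix integers $n_0<n_1$ strictly between these two bounds. They depend on the box but not on the crossing.

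Let $n=n_0$ or $n_1$. Move along the crossing from its slow end until $b_n$ first equals $\min J^{\rm in}$. Until then the first $n$ returns are defined and continuous. We obtain a subpath on which $b_n$ runs across $J^{\rm in}$ and $|I_n|\le3\eta/2$. A fixed number of further returns carries this subpath through the active gap into $J^{\rm out}$. By \eqref{eq:kick} it arrives with $I>\eta$ at one end and $I<-\eta$ at the other. So its image contains a crossing of the next box.

For $i'=0,1$, let $K_{i'}$ consist of the points of the boxes that reach $J^{\rm in}$ in this way after $n_{i'}$ returns and then land in the next box. These sets are compact. They are disjoint, because one more return takes a point of $J^{\rm in}$ below that interval. The number of iterates of $F$ is constant on the part of $K_{i'}$ in each box. All pairs $(a,b)$ used lie in a compact admissible set independent of $\eps$, and all the orbit segments lie in $u,v>0$. Lemma \ref{lem:paths} now completes the proof of Proposition \ref{prop:small}.\qed

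\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} settles the question of the critical exponent raised in \cite{AMG}, with chaos understood as the presence of a horseshoe. At $\alpha=\pi/2$ every exponent $p>1$ suffices, at every kick strength. The value $\kappa\approx2.2$ reported for the ordinary top therefore marks the point where chaos becomes visible on a large scale, and chaotic orbits exist below it. For even $p$ the theorem also applies to the kicked $p$-spin models of \cite{MPD}.

Theorem \ref{thm:weak} separates the two ranges of $p$. For $1<p<2$, weakening the kick shrinks a chaotic set near the pole to a size of order $\kappa^{1/(2-p)}$, but does not reduce its entropy to zero. For $p\ge2$ the entropy is at most $\kappa$. So for weak kicks each top with $1<p<2$ has larger entropy than the ordinary one. The bound \eqref{eq:mean} confirms the decay of the averaged exponent at large $p$ that was seen in \cite{AMG}.

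Our horseshoes have zero area, and we have not proved that the averaged exponent $\bar\lambda$ is positive. The lower bounds on the entropy are not explicit. We do not know whether the unsplit loop of Section \ref{sec:loop} occurs for any parameter values, since the proof covers both possibilities. Finally, for $p\ge2$ we used symmetries special to $\alpha=\pi/2$, and our argument does not cover other precession angles in that range.

\section*{Appendix: Motion near the pole}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Write $W(B)=e^{-B-\xi(B)}$. By \eqref{eq:rec} we need
\[
\Theta\big(W(mB),W(m^2B)\big)+\Theta\big(W(mB),W(B)\big)=e^{-B-q\xi(mB)} .
\]
The left side is $W(B)(1+\varrho)$, where $\varrho$ is holomorphic in $B$ and in the three values $\xi(B)$, $\xi(mB)$, $\xi(m^2B)$. When these values are bounded, $\varrho$ and its derivatives with respect to them are $O(e^{-\gamma\operatorname{Re}B})$, with $\gamma=\min(m-1,2)$. The equation becomes
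\begin{equation}\label{eq:xi}
\xi(B)=q\,\xi(mB)+\ln(1+\varrho).
\end{equation}
Since $q<1$, for large $B_1$ the right side is a contraction of the unit ball of bounded holomorphic functions on $\operatorname{Re}B>B_1$ that are real on the real axis. Iterating \eqref{eq:xi} shows that the fixed point is $O(e^{-\gamma\operatorname{Re}B})$.
\end{proof}

By Cauchy's estimates, $W'(B)=-e^{-B}(1+O(e^{-\gamma B}))$ and $W''/W'$ is bounded for large real $B$.

\begin{proof}[Proof of Lemma \ref{lem:pass}]
Consider one step $(u,v)\mapsto(v,v')$ near $O$, with unstable coordinates $(B,E)$ and $(B',E')$, and put $\vartheta=B'-B/m$. Subtract \eqref{eq:rec} for the point $\Gamma^u(B)$ from \eqref{eq:rec} for $(u,v)$. Together with \eqref{eq:coords} this gives the exact relations
\begin{align*}
E/|W'(B)|&=\Theta\big(v,W(B/m)\big)-\Theta\big(v,W(B/m+\vartheta)\big),\\
E'/|W'(B')|&=\Theta\big(v',W(mB'-m\vartheta)\big)-\Theta\big(v',W(mB')\big).
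\end{align*}
For $|\vartheta|\le1$, the derivative of $\Theta$ in its second argument is $(1+O(\vartheta))/Y(v,v')$ in both lines. Hence
\[
E=\beta\vartheta\,(1+O(\vartheta)),\qquad E'=m\beta\vartheta\,(1+O(\vartheta)),\qquad
\beta=\frac{|W'(B)W'(B/m)|}{Y(v,v')}\asymp e^{-(1+q)B}.
\]
The right sides of the exact relations are monotone in $\vartheta$, at fixed $B$ and at fixed $B'$ respectively. So if either $Ee^{(1+q)B}$ or $E'e^{(1+m)B'}$ is small and positive, then $\vartheta$ is comparable to it, and
\begin{equation}\label{eq:step}
B'=B/m+O(\vartheta),\qquad E'=mE\,(1+O(\vartheta)).
\end{equation}

(i) At $z(a,b)$ we have $B=Mb$. Since $a<mb$, the term $W(mB)$ is negligible compared with $u$, and $\ln E\simeq-M(a+b)$. By induction, during the next $\ell$ steps $B\le Mb+1$ and $0<E\le2Me^{-M(a+b)}$. Each step therefore has $\vartheta=O(Me^{-M(a-qb)})$, which is exponentially small because $a>qb$. Applying \eqref{eq:step} $\ell=\log_mM$ times proves (i).

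(ii) A forward step near $\Gamma^s$ is the mirror image of a backward step near $\Gamma^u$. In stable coordinates it reads
\[
A'=mA+O(\vartheta),\qquad E'=(E/m)(1+O(\vartheta)),\qquad \vartheta\asymp Ee^{(1+m)A}.
\]
Before each of the $\ell$ steps, induction gives $A\le qMa+1$ and $0<E\le2Me^{-M(a+b)}$. So $\vartheta=O(Me^{-M(b-qa)})$, which is exponentially small because $b>qa$. Errors in $A$ are amplified by at most a factor $M$. At the end $A\simeq Ma$ and $\ln E\simeq-M(a+b)$. By the definition of the stable coordinates, $\ln(v-W(mA))\simeq-Mb$. Since $b<ma$, the term $W(mA)$ is negligible, and (ii) follows.

In both parts $E>0$ at every step, which gives $u,v>0$.
\end{proof}

\end{document}
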